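\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oe}{\Omega_\e}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Rigorous derivation of a Darcy--Stokes free boundary model for reactive flow with complete dissolution of the microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

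\begin{document}
\maketitle

\begin{abstract}
We study Stokes flow and reactive transport in a three-dimensional array of spherical grains with spacing $\e$. The grains dissolve at a rate set by the solute and are allowed to disappear, so that the medium contains growing cavities of macroscopic size and unknown shape. For $\e\to0$, we derive a free boundary problem which couples Darcy's law in the remaining rock, the Stokes equations in the cavities and a homogenised transport equation. On the curved, moving front, the velocity is continuous and normal to the front, and the Darcy pressure is constant along each cavity. We prove that this problem has a unique regular solution up to a maximal time and that, until then, the pore-scale solution converges to it with an algebraic rate. This also justifies a Darcy--Brinkman--Stokes (micro-continuum) model of dissolution. If no fluid is forced through the rock, we obtain subsequential convergence without any regularity of the front, through nucleation and merging of cavities. Earlier homogenisation results for the coupled problem prevent the grains from vanishing and lead to one flow law in the whole domain.
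\end{abstract}

\paragraph{MSC2020 subject classification:} 35B27, 35R35, 35J75, 76D07, 76M50, 76S05

\section{Introduction}
When an undersaturated fluid passes through a soluble rock, the grains shrink and finally disappear. Fluid-filled cavities much larger than the pores then develop. Karst conduits and the wormholes of acidised carbonates are formed in this way \cite{HF,Golfier}. Two flow regimes coexist in such a medium: filtration where grains are left and free flow where there are none. The boundary between them is an unknown of the problem, since the flow carries the solute and the solute decides where the grains vanish next. We derive the equations of this process from the pore scale.

\paragraph{Literature overview}
Effective models for dissolution with a changing pore geometry were obtained formally by van Noorden \cite{Noorden}. For spherical grains, they were justified in \cite{GP,WP} without flow, and by Gahn, Peter, Pop and Wiedemann \cite{GPPW} with Stokes flow. The last paper is our starting point. In it, the kinetic law stops the dissolution at a positive minimal radius, so the permeability stays bounded and Darcy's law holds everywhere. Eden and H\"ofer \cite{EH} treat dilute, non-periodic arrays and obtain Darcy and Brinkman limits with rates. They also exclude the collapse of grains, and name complete dissolution as a delicate open extension. Small changes of shape of the inclusions are treated in \cite{Eden} for a problem without flow.

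Interface laws between Darcy and Stokes flow have been studied for prescribed, fixed interfaces. We refer to \cite{LS} for the formal theory, to \cite{JM,Carraro,ER} for rigorous results on flat interfaces, and to \cite{Dob} for curved ones. Closest to our regime is the forced infiltration problem of \cite{Carraro}. Simulations of cavity growth often avoid the interface by using a Darcy--Brinkman--Stokes equation whose friction term vanishes together with the solid \cite{Golfier,ST}. To our knowledge, neither this model nor a sharp-interface model for cavity growth has been derived rigorously from the pore scale.

\medskip
\noindent\textbf{Highlights}
\begin{itemize}
\item Homogenisation of coupled flow, transport and dissolution with vanishing grains
\item A well-posed Darcy--Stokes free boundary problem as the limit, with interface conditions for curved moving fronts and arbitrary flow directions
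\item An algebraic convergence rate on the whole interval of regularity, and the justification of a Darcy--Brinkman--Stokes model
\item Convergence through topological changes of the cavities in the absence of forced infiltration
\end{itemize}

\paragraph{Content of the paper}
With the Darcy scaling of the viscosity, the energy bounds only $\e\nabla v_\e$. In a cavity, there is no Poincar\'e inequality at scale $\e$. The energy therefore gives no uniform bound for the velocity there, and two-scale convergence cannot identify its limit. The cavity flow is decided at relative order $\e^2$ of the energy, although it enters the transport equation at order one.

Our main observation is that this order can be reached, because the radii decrease to zero continuously at a dissolution front. The correctors then fade out by themselves, and the usual boundary layer error $\e^{1/2}$ does not occur. If the radii follow a regular profile up to $O(\e)$, the velocity error is $O(\e)$ in the energy norm, up to a logarithm. Friction and viscosity balance in a layer of width $\e^{2/3}$, and the gap between $\e$ and $\e^{2/3}$ makes the error small in the cavity.

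The resulting velocity error is much larger than $\e$, so it cannot be used to show that the radii are within $O(\e)$ of their limit. We therefore insert an intermediate solution, that of the homogenised transport equation driven by the cell averages of the \emph{microscopic} velocity. We prove that it approximates the concentration and the radii up to $O(\e)$ in the maximum norm, through all extinctions. The flow estimate is applied in the intermediate geometry, and the stability of the free boundary problem closes the argument.

Section~\ref{sec:micro} introduces the microscopic model, and Section~\ref{sec:main} contains the macroscopic model and the results. Both models are shown to be well posed in Section~\ref{sec:ex}. The two $\e$-uniform estimates are proved in Section~\ref{sec:apriori} and combined in Section~\ref{sec:limit}. The appendices treat inequalities and cell problems for arbitrarily small grains.

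\paragraph{Basic notations}
We write $\T=\R^3/\Z^3$, $Q_t=(0,t)\times\T$, $Y=(-\frac12,\frac12)^3$, $a_+=\max(a,0)$ and $\|\cdot\|_s$ for spatial $L^s$-norms. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\e$. Throughout, we fix
\[
5<p<6,\qquad 0<\gamma<\frac{6-p}{9p},\qquad \frac1{p_*}=\frac13+\frac1p .
\]
For a time interval $I$, let $X(I)=W^{1,p}(I;L^p(\T))\cap L^p(I;W^{2,p}(\T))$ and $X_t=X(0,t)$. We include $\sup_I\|u\|_{W^{2-2/p,p}}$ in the norm. Since $p>5$, $X(I)$ embeds compactly into $C(\bar I;C^1(\T))$. We use the linear parabolic $L^p$-theory \cite{LSU}, as well as the Bogovski\u{\i} operator and the $W^{1,s}$-estimates for the Stokes system in $C^2$-domains \cite[Chapters III, IV]{Galdi}.

\section{The microscopic model}\label{sec:micro}

\subsection{The microscopic model in the evolving domain}
Let $\e^{-1}\in\mathbb N$. The torus is tiled by the cells $Y_k=x_k+\e Y$ with $x_k=\e k$. Grain $k$ is the closed ball with centre $x_k$ and radius $\e R_k(t)$, and it is absent if $R_k(t)=0$. We denote its surface by $\Gamma_k(t)$, the complement of all grains by $\Oe(t)$, and the outer normal of $\Oe(t)$ by $\nu$. Fresh water is injected at the rate $q_1(x)$ and fluid is extracted at the rate $q_2(x)$. We set $q=q_1-q_2$.

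\medskip\noindent
\textbf{Problem P$_\e$.} Find the concentration $u_\e$, the radii $R_k$, the velocity $v_\e$ and the pressure $P_\e$ such that
\begin{subequations}\label{micro}
\begin{align}
\partial_tu_\e+\dv(u_\e v_\e-\nabla u_\e)&=-q_2u_\e&&\text{in }\Oe(t),\\
\nabla u_\e\cdot\nu&=\e\big(R_k'u_\e-\rho g(u_\e)\big)&&\text{on }\Gamma_k(t),\label{microBC}\\
R_k'&=\fint_{\Gamma_k(t)}g(u_\e)&&\text{for }t<\tau_k,\label{microR}\\
-\e^2\Delta v_\e+\nabla P_\e=\e^2f,\qquad\dv v_\e&=q&&\text{in }\Oe(t),\label{microS}\\
v_\e&=0&&\text{in }\T\setminus\Oe(t),\label{microNS}
\end{align}
\end{subequations}
with $u_\e(0)=u^\ini$ and $R_k(0)=\zeta^\ini(x_k)_+$. Here $\tau_k\in[0,\infty]$ is the first zero of $R_k$, and $R_k=0$ afterwards.

\medskip
The viscosity scaling and the averaged kinetic law are those of \cite{GPPW}, but there is no minimal radius. Unlike \cite{GPPW}, we work on the torus with wells, and we use the no-slip condition, which corresponds to dissolution without change of total volume. The force is scaled so that it produces velocities of order one in a cavity.

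\subsection{The weak formulation}
Between two extinction times, $\Oe(t)$ is the image of a fixed domain under a radial diffeomorphism which depends smoothly on the radii, see \cite[Section 2]{GPPW}.

\begin{definition}
A weak solution on $[0,T)$ consists of non-increasing Lipschitz functions $R_k$ satisfying \eqref{microR}, the weak solutions $(v_\e,P_\e)(t)$ of \eqref{microS}--\eqref{microNS}, and a function $u_\e$ as follows. Its zero extension lies in $C([0,T);L^2(\T))$ and attains the initial value. On each compact interval $I$ on which the set of grains does not change, its pull-back lies in $L^2(I;H^1)\cap H^1(I;(H^1)')$. For almost all $t$ and all $\varphi\in H^1(\Oe(t))$,
\begin{equation}\label{weak}
\langle\partial_tu_\e,\varphi\rangle+\int_{\Oe}(v_\e\cdot\nabla u_\e+q_1u_\e)\varphi+\nabla u_\e\cdot\nabla\varphi
=-\e\sum_k\int_{\Gamma_k}\big(\rho g(u_\e)-R_k'u_\e\big)\varphi .
\end{equation}
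\end{definition}

\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item $\rho>0$, and $g:\R\to\R$ is smooth and bounded together with its derivatives. Moreover, $g\le0$ on $[0,1]$ and $g(1)=0$, so that $1$ is the saturation concentration.
\item $f,q_1,q_2$ are smooth on $\T$, with $q_1,q_2\ge0$ and $\int_\T q=0$.
\item $u^\ini,\zeta^\ini\in W^{3,p}(\T)$, with $0\le u^\ini\le1$ and $0<\bar R:=\max\zeta^\ini<\frac12$. The wells lie in cavities, that is, $\zeta^\ini<0$ on $\supp(q_1+q_2)$.
\item $\zeta^\ini$ takes negative values, and $\nabla\zeta^\ini\neq0$ on $\{\zeta^\ini=0\}$.
\end{enumerate}
Assumptions (A1)--(A3) are always in force, while (A4) is used only where stated.

\section{Main results and macroscopic model}\label{sec:main}

\begin{theorem}\label{thm:micro}
For small $\e$, Problem P$_\e$ has a unique weak solution on $[0,T_\e)$, where $T_\e\le\infty$ is the time at which the last grain disappears. It satisfies $0\le u_\e\le1$ and $v_\e\in L^\infty_{\rm loc}([0,T_\e);H^1(\T))$.
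\end{theorem}

The effective coefficients are defined by $Y$-periodic cell problems in $Y^R=Y\setminus\overline{B_R}$, for $0\le R<\frac12$:
\begin{align}
&-\Delta W_i+\nabla\varpi_i=m(R)e_i,\quad\dv W_i=0\ \text{ in }Y^R,\qquad W_i=0\ \text{ in }B_R,\qquad\int_YW_i=e_i,\label{cellW}\\
&\ j_i:=1_{Y^R}(e_i+\nabla\chi_i),\qquad\dv j_i=0\ \text{ in }Y,\qquad\int_Yj_i=D(R)e_i.\label{cellchi}
\end{align}
The resistance $m$, which is the inverse permeability, is an unknown in \eqref{cellW}. It satisfies $m(R)=6\pi R+O(R^2)$, see Lemma~\ref{lem:cell}. The porosity is $\theta(R)=1-\frac{4\pi}3R^3$, and the specific surface is $S(R)=4\pi R^2$. For negative arguments, we set $m=S=0$ and $\theta=D=1$.

The macroscopic geometry is described by a function $\zeta$ whose positive part is the local radius. The rock, the cavity and the front are
\[
M=\{\zeta>0\},\qquad Z=\{\zeta<0\},\qquad\Sigma=\{\zeta=0\}.
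\]
For a drift $b$, the \emph{transport system} on $\T$ is
\begin{equation}\label{transport}
\begin{aligned}
\theta(\zeta)\partial_tu+b\cdot\nabla u-\dv(D(\zeta)\nabla u)+q_1u&=-S(\zeta)g(u)(\rho-u),&\quad u(0)&=u^\ini,\\
\partial_t\zeta&=g(u),&\zeta(0)&=\zeta^\ini.
\end{aligned}
\end{equation}
If $\dv b=q$, its first equation is the mass balance $\partial_t(\theta u)+\dv(ub-D\nabla u)=\rho\partial_t\theta-q_2u$. For a geometry $\zeta$, the \emph{flow system} for $V\in H^1(\T)^3$ and $P\in H^1(\T)/\R$ is
\begin{equation}\label{flow}
m(\zeta)V+\nabla P=0\ \text{ in }\T,\qquad\dv V=q\ \text{ in }\T,\qquad-\Delta V+\nabla P^{\rm St}=f\ \text{ in }Z,
\end{equation}
where $P^{\rm St}$ is a second pressure, defined in the cavity. The \emph{macroscopic model} for $(u_0,\zeta_0,v_0,P_0)$ consists of \eqref{transport} with $b=v_0$ and \eqref{flow} with $\zeta=\zeta_0(t)$.

Let $\A_N$ be the set of functions $\zeta$ which take both signs and satisfy
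\[
\|\zeta\|_{W^{3,p}}\le N,\qquad|\zeta|+|\nabla\zeta|\ge\tfrac1N,\qquad\zeta\le\tfrac12-\tfrac1N,\qquad\zeta\le-\tfrac1N\ \text{on }\supp(q_1+q_2).
\]
Such functions have $\max\zeta\ge1/N$ and $\min\zeta\le-1/N$, and $\A_N$ is compact in $W^{2,p}(\T)$.

\begin{definition}
A solution of the macroscopic model is regular on $[0,T]$ if $u_0,\nabla u_0\in X_T$ and, for some $N$, $\zeta_0(t)\in\A_N$ for all $t\le T$.
\end{definition}

\begin{theorem}\label{thm:macro}
Assume (A4). There are a maximal time $T_*\in(0,\infty]$ and a unique solution of the macroscopic model which is regular on $[0,T]$ for all $T<T_*$. If $T_*<\infty$, then
\[
\limsup_{t\to T_*}\Big(\|\zeta_0(t)\|_{W^{3,p}}+\frac1{\min_\T(|\zeta_0(t)|+|\nabla\zeta_0(t)|)}\Big)=\infty .
\]
The velocity $v_0(t)\in W^{1,p}(\T)$ is continuous across the front, and its tangential part vanishes there. The pressure $P_0(t)$ is continuous, and it is constant on each cavity. The front moves into the rock with the normal speed $|g(u_0)|/|\nabla\zeta_0|$.
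\end{theorem}

We now state the main result. Let $\Pi_\e$ be the operator of averaging over the cells $Y_k$, and let $W_\e$ be the matrix with columns $W_i(R_k;x/\e)$ on $Y_k$.

\begin{theorem}\label{thm:main}
Assume (A4) and let $T<T_*$. There is $C$ such that, for small $\e$, we have $T_\e>T$ and, for all $t\le T$,
\begin{align*}
\|u_\e-u_0\|_{L^\infty(\Oe(t))}+\max_k|R_k(t)-\zeta_0(t,x_k)_+|&\le C\e^\gamma,\\
\|v_\e-W_\e v_0\|_p+\|\Pi_\e v_\e-v_0\|_p+\|P_\e-P_0\|_{L^2(\Oe(t))/\R}&\le C\e^\gamma .
\end{align*}
No cell with $\zeta_0(t,x_k)<-C\e^\gamma$ contains a grain. On compact subsets of the cavity, $v_\e\to v_0$ and $\e^{-2}\nabla P_\e\to\nabla P^{\rm St}$ with all spatial derivatives.
\end{theorem}

\begin{corollary}[Micro-continuum model]\label{cor:DBS}
Assume (A4) and let $T<T_*$. For small $\e$, system \eqref{transport} coupled to
\begin{equation}\label{DBS}
-\e^2\Delta b+m(\zeta)b+\nabla P=\e^2f,\qquad\dv b=q\qquad\text{in }\T
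\end{equation}
has a unique solution with $u\in X_T$, and $\|u-u_0\|_\infty+\|\zeta-\zeta_0\|_\infty+\|b-v_0\|_p\lesssim\e^\gamma$ on $[0,T]$. It therefore approximates the pore-scale concentration, radii and averaged velocity to order $\e^\gamma$.
\end{corollary}

Suppose next that the wells are balanced within each cavity, as they are once a wormhole connects them. Then no regularity of the front is needed.

\begin{theorem}\label{thm:global}
Let $q$ have integral zero over each component of the possibly empty set $\{\zeta^\ini<0\}$, and fix a smooth field $v^*$ with compact support in this set and $\dv v^*=q$. Assume that $g<0$ on $[0,1)$, that $u^\ini<1$, and that there is enough mineral to last until $T$:
\begin{equation}\label{enough}
\rho\int_\T\big(1-\theta(\zeta^\ini)\big)>1+T\int_\T q_2 .
\end{equation}
Then $T_\e>T$ for small $\e$. Along a subsequence, $u_\e-u_0\to0$ and $R_k-\zeta_0(\cdot,x_k)_+\to0$ uniformly, where $u_0\in X_T$ and $\zeta_0$ solve \eqref{transport} with a drift $v_0\in L^\infty(0,T;H^1(\T))$. For all but countably many $t$, we have $v_\e(t)\to v_0(t)$ in $H^1(\T)$, and $v_0(t)$ is the no-slip Stokes flow in the cavity:
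\begin{equation}\label{noslip}
v_0(t)\in v^*+H(t),\qquad\int_\T\nabla v_0:\nabla\varphi=\int_\T f\cdot\varphi\quad\text{for all }\varphi\in H(t).
\end{equation}
Here $H(t)$ is the $H^1$-closure of the solenoidal fields with compact support in $\{\zeta_0(t)<0\}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} needs no smallness of the data or of the displacement of the front. It does not cover the nucleation or merging of cavities under forced infiltration, and we do not expect the exponent $\gamma$ to be optimal. Theorem~\ref{thm:global} allows all topological changes, but the Darcy velocity in the rock vanishes in its setting, and we do not claim that its limit is unique.
\end{remark}

\section{Existence and uniqueness}\label{sec:ex}

\subsection{The microscopic model}
\begin{proof}[Proof of Theorem~\ref{thm:micro}]
We start from a datum with values in $[0,1]$ and consider the grains which are present. On a short interval $I$, prescribe radii with $-\|g\|_\infty\le R_k'\le0$ and pull back to a fixed domain. The Stokes velocity is bounded and is a Lipschitz function of the radii with values in $L^\infty$. The semilinear problem \eqref{weak} then has a unique solution $u$.

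Write $g(u)=g(0)+c_0u=c_1(1-u)$ with bounded $c_0,c_1$. Then $u$ and $1-u$ solve linear Robin problems with the non-negative bulk sources $0$ and $q_1$ and the non-negative boundary sources $-\e\rho g(0)$ and $-\e R_k'$. Hence $0\le u\le1$, and \eqref{microR} defines new admissible radii. For two choices of radii, the energy estimate for the difference and the multiplicative trace inequality give
\[
\|\delta u\|_{L^\infty L^2\cap L^2H^1}\le C_\e\|\delta R\|_{H^1(I)},\qquad
\|\delta u\|_{L^2(I\times\Gamma_k)}\le C_\e|I|^{1/4}\|\delta R\|_{H^1(I)} .
\]
The map is thus a contraction. The admissible length of $I$ depends only on $\e$, the data and a lower bound for the radii, so the solution continues up to the next extinction time $\tau$.

The field $v_\e(t)$ minimises $\int\frac12|\nabla v|^2-f\cdot v$ over a set which contains $v_\e(0)$. It is therefore bounded in $H^1$ as long as one radius stays away from zero. By Lemma~\ref{lem:aux}(ii), the energy estimate for $u_\e$ holds up to $\tau$. Cutting $u_\e$ off near the centres of the vanishing grains gives a function which is continuous in $L^2$ up to $\tau$. Since $u_\e$ is bounded, its zero extension has an $L^2$-limit as $t\uparrow\tau$. We restart from this limit, which is necessary only finitely often.
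\end{proof}

\subsection{The transport system for a given drift}
\begin{lemma}\label{lem:transport}
For $b\in L^p(Q_T)$, system \eqref{transport} has a unique solution $(u^b,\zeta^b)$ with $u^b\in X_T$. It satisfies $0\le u^b\le1-(1-\max u^\ini)e^{-Ct}$. For $b,\tilde b$ in a bounded subset of $L^p(Q_T)$ and $t\le T$, we have $\|u^b\|_{X_T}\le C$ and
\begin{equation}\label{stab}
\|u^b-u^{\tilde b}\|_{X_t}+\|(\zeta^b-\zeta^{\tilde b})(t)\|_{W^{2,p}}\le C\|b-\tilde b\|_{L^p(Q_t)} .
\end{equation}
\end{lemma}
\begin{proof}
With $\kappa=D/\theta$ and $\zeta=\zeta^\ini+\int_0^tg(u)$, the system reads
\begin{equation}\label{nondiv}
\partial_tu-\kappa(\zeta)\Delta u=\theta(\zeta)^{-1}\big[D'(\zeta)\nabla\zeta\cdot\nabla u-b\cdot\nabla u-q_1u-S(\zeta)g(u)(\rho-u)\big].
\end{equation}
The functions $\theta,D,S$ are locally $C^{1,1}$ by Lemma~\ref{lem:cell}. Insert a given function from a ball of $X_\tau$ into $\zeta$ and into the right-hand side. This defines a contraction as soon as $\tau^{1/p}+\|b\|_{L^p(Q_\tau)}$ is small. The pointwise bounds follow from the maximum principle after linearising $g$ as above. In particular, $\zeta$ does not increase, so $\kappa(\zeta)$ stays between two fixed positive constants.

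For the global bound, consider $I=(t_0,t_1)$ of length at most $\delta$, and let $\kappa_0=\kappa(\zeta(t_0))$. Freezing coefficients gives
\[
\|u\|_{X(I)}\le C_0\|\partial_tu-\kappa_0\Delta u\|_{L^p(I\times\T)}+C_1 .
\]
Here $C_0$ depends only on $p$ and the bounds for $\kappa$, whereas $C_1$ also depends on $\|\nabla\zeta(t_0)\|_\infty$ and $\|u(t_0)\|_{W^{2-2/p,p}}$. We have $|\kappa(\zeta)-\kappa_0|\le C\delta$. The Gagliardo--Nirenberg inequality and $0\le u\le1$ yield
\[
\|\nabla(\zeta-\zeta(t_0))\cdot\nabla u\|_{L^p(I\times\T)}\le C\delta\|\nabla u\|^2_{L^{2p}(I\times\T)}\le C\delta\|D^2u\|_{L^p(I\times\T)} .
\]
These two terms are absorbed for a $\delta$ independent of $t_0$. The terms $\nabla\zeta(t_0)\cdot\nabla u$ and $b\cdot\nabla u$ are absorbed by $\sup_I\|\nabla u\|_\infty\le\epsilon\|u\|_{X(I)}+C_\epsilon$, valid for each $\epsilon>0$. Finitely many steps give the bound in $X_T$, and hence global existence.

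Finally, the difference of two solutions of \eqref{nondiv} satisfies
\[
\|\delta u\|_{X_t}^p\le C\|\delta b\|^p_{L^p(Q_t)}+C\int_0^t\big(1+\|b\|_p+\|D^2u^b\|_p\big)^p\,\|\delta u\|^p_{X_s}\,ds .
\]
Gronwall's inequality and $\|\delta\zeta(t)\|_{W^{2,p}}\le C\|\delta u\|_{X_t}$ prove \eqref{stab}.
\end{proof}

\subsection{The flow system for a given geometry}
The permeability blows up like the inverse distance to the front. Nevertheless, the velocity has a full derivative in an unweighted space.

\begin{proposition}\label{prop:flow}
For each $N$ there are $\delta_N,C>0$ with the following property. If $\zeta\in\A_N$ and $d:=\|\tilde\zeta-\zeta\|_{W^{2,p}}\le\delta_N$, then \eqref{flow} with the geometry $\tilde\zeta$ has a unique solution $(\V[\tilde\zeta],\mathcal P[\tilde\zeta])$, and
\begin{equation}\label{Vlip}
\|\V[\tilde\zeta]\|_{W^{1,p}}\le C,\qquad\|\V[\tilde\zeta]-\V[\zeta]\|_p+\|\nabla\mathcal P[\tilde\zeta]-\nabla\mathcal P[\zeta]\|_p\le Cd .
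\end{equation}
The tangential part of $\V[\zeta]$ vanishes on $\Sigma$. Moreover, let $w\in H^1(\tilde Z)$ be a solenoidal solution of the homogeneous Stokes system in $\tilde Z=\{\tilde\zeta<0\}$, and let $w-w_1\in H^1_0(\tilde Z)$. Then
\begin{equation}\label{Stokesr}
\|w\|_{L^p(\tilde Z)}\le C\|w_1\|_{W^{1,p_*}(\tilde Z)} .
\end{equation}
\end{proposition}

\begin{proof}
The difference $V$ of two solutions satisfies $\int m|V|^2=0$. It is thus a homogeneous Stokes flow with zero boundary values in the cavity, so $V=0$.

For existence, write $m=m(\zeta)$. For $F\in W^{1,p}(M)^3$ and $\mathfrak f\in W^{-1,p}(Z)^3$, we first solve
\begin{equation}\label{lin}
\nabla P=-1_Mm(V-F)\ \text{ and }\ \dv V=q\ \text{ in }\T,\qquad-\Delta V+\nabla P^{\rm St}=\mathfrak f\ \text{ in }Z .
\end{equation}

\noindent\textit{Step A: the rock.}
Let $\mathcal H$ consist of those $P\in H^1(\T)/\R$ for which $\nabla P=0$ in $Z$ and $\int_Mm^{-1}|\nabla P|^2<\infty$. By the Lax--Milgram lemma, there is $P\in\mathcal H$ such that $V=F-m^{-1}\nabla P$ satisfies
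\begin{equation}\label{LM}
\int_MV\cdot\nabla\varphi=-\int_\T q\varphi\qquad\text{for all }\varphi\in\mathcal H .
\end{equation}
We claim that $V\in W^{1,p}(M)$. This is clear away from $\Sigma$. Near a point of $\Sigma$, let $c$ be the value of $P$ in the adjacent cavity and set $Q=(P-c)/m^2$. Such quotients are familiar from the boundary Harnack principle \cite{TTV}, and related weighted estimates are in \cite{DP}. We compute
\begin{equation}\label{Qeq}
V=F-2Q\nabla m-m\nabla Q,\qquad\dv(m^3\nabla Q)=m^2(\dv F-2Q\Delta m).
\end{equation}
Both $\Sigma$ and $m|_{\bar M}$ are of class $C^{2,1-3/p}$. Choose coordinates $(y',y_3)$ of this class with $y_3=m$ and $\partial_\nu y'=0$ on $\Sigma$. The equation becomes
\[
\partial_i(y_3^3a_{ij}\partial_jQ)=y_3^2(h_1+h_2Q),\qquad h_1\in L^p,\quad h_2\in L^\infty,
\]
where $a$ is elliptic and $C^1$, and $a_{13}=a_{23}=0$ on $\{y_3=0\}$.

We regard $Q$ as a function of $(y',z)\in\R^2\times\R^4$ with $y_3=|z|$. Let $\tilde a$ be the symmetric $6\times6$ matrix with the blocks $(a_{ij})_{i,j\le2}$, $(a_{i3}z/|z|)_{i\le2}$ and $a_{33}I_4$. It is elliptic and Lipschitz, and
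\begin{equation}\label{six}
\dv(\tilde a\nabla Q)=(h_1+h_2Q)/|z| .
\end{equation}
Hardy's inequality bounds $\int(P-c)^2y_3^{-3}$ by $C\int|\nabla P|^2y_3^{-1}$. Hence $\nabla Q$ and $Q/|z|$ are locally in $L^2(\R^6)$. The set $\{z=0\}$ has zero capacity, so \eqref{six} holds across it.

Locally, $1/|z|\in L^s(\R^6)$ for all $s<4$. By H\"older's inequality, $h_1/|z|\in L^s(\R^6)$ for some $s>3$. Finitely many applications of the interior $W^{2,s}$-estimate and the Sobolev embedding therefore give $Q\in W^{2,s}_{\rm loc}$ with some $s>3$. In particular, $Q\in L^\infty_{\rm loc}$ and $\nabla Q\in L^6_{\rm loc}$.

Now consider the weight $\mu=|z|^{p-3}$, which belongs to the Muckenhoupt class $A_p(\R^6)$. The right-hand side of \eqref{six} is locally in $L^p(\mu)$, since $|z|^{-p}\mu\,dz$ is a multiple of $dy_3$ on radial functions. Thus $\tilde a:D^2(\xi Q)\in L^2\cap L^p(\mu)$ for a cut-off function $\xi$. Calder\'on--Zygmund operators are bounded on $L^p(\mu)$ \cite[Chapter V]{Stein}. If $\xi$ has small support, freezing $\tilde a$ represents $D^2(\xi Q)$ by a Neumann series which converges in both spaces. Hence $D^2Q\in L^p_{\rm loc}(\mu)$.

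The Hessian in $z$ has the eigenvalue $\partial_3Q/y_3$. In three variables, we have therefore shown that $y_3D^2Q$ and $\partial_3Q$ are in $L^p$. Hardy's inequality in $y_3$ gives $\nabla'Q\in L^p$. By \eqref{Qeq}, $V\in W^{1,p}(M)$. As $\nabla Q\in L^p$, the trace of $m\nabla Q$ vanishes, so $V-F$ is normal on $\Sigma$.

\smallskip\noindent\textit{Step B: the cavity.}
Let $Z_j$ be a component of $Z$. Test \eqref{LM} with a function which is $1$ near $Z_j$ and $0$ near the other components. This shows that the flux of $V$ out of $Z_j$ equals $\int_{Z_j}q$. We can thus solve the Stokes system in $W^{1,p}(Z_j)$ with divergence $q$ and boundary values $V|_\Sigma$. This solves \eqref{lin}, and the affine map $(F,\mathfrak f)\mapsto V\in W^{1,p}(\T)$ is bounded.

\smallskip\noindent\textit{Step C: perturbation of the geometry.}
Choose a smooth field $n$ with $n\cdot\nabla\zeta\ge\frac12$ on $\{|\zeta|\le\frac1{2N}\}$. Let $\xi$ be a cut-off function supported in this set and equal to $1$ on $\{|\zeta|\le\frac1{4N}\}$. The implicit function theorem gives a small function $\vartheta$, vanishing where $\xi$ does, such that $\Psi=\mathrm{id}+\vartheta n$ satisfies
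\[
\zeta\circ\Psi=\zeta+\xi(\tilde\zeta-\zeta).
\]
Differentiating once gives $\|\vartheta\|_{C^1}\le Cd$. Differentiating twice and using $\|D^2\zeta\circ\Psi-D^2\zeta\|_p\le C\|D^3\zeta\|_p\|\vartheta\|_\infty$ gives $\|\vartheta\|_{W^{2,p}}\le Cd$. Hence $\Phi=\Psi^{-1}$ satisfies $\|\Phi-\mathrm{id}\|_{W^{2,p}}\le Cd$, and it is the identity near the wells. The function $\tilde\zeta\circ\Phi-\zeta$ vanishes in a fixed neighbourhood of $\Sigma$ and is $O(d)$ in $W^{2,p}$.

Let $J=\det D\Phi$. Apply the Piola transform $\hat V=JD\Phi^{-1}(\tilde V\circ\Phi)$ to the velocity and to the test functions. It preserves the equation $\dv V=q$. Darcy's law becomes $mK\hat V+\nabla\hat P=0$ with
\[
K=\frac{m(\tilde\zeta\circ\Phi)}{m(\zeta)}\,J^{-1}D\Phi^\top D\Phi,\qquad\|K-I\|_{W^{1,p}(M)}\le Cd .
\]
Functions in $W^{1,p}$ are multipliers of $W^{1,s}$ for $s\le p$. The Dirichlet form therefore changes by at most $Cd\|\hat V\|_{W^{1,s}}\|\hat\varphi\|_{W^{1,s'}}$ for $p'\le s\le p$. The flow system for $\tilde\zeta$ is thus \eqref{lin} with $F=(I-K)\hat V$ and an $\mathfrak f$ which is affine in $\hat V$ and within $Cd(1+\|\hat V\|_{W^{1,p}})$ of $f$. For small $d$, a Neumann series gives a solution with $\|\hat V-\V[\zeta]\|_{W^{1,p}}\le Cd$. Together with $\|\tilde V-\hat V\|_p\le Cd\|\hat V\|_{W^{1,p}}$ and Darcy's law, this proves \eqref{Vlip}. With $s=p_*$, the same perturbation transfers the $W^{1,p_*}$-estimate for the Stokes system from $Z$ to $\tilde Z$. The embedding $W^{1,p_*}\subset L^p$ then gives \eqref{Stokesr}.

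Applied with general data, the argument also shows that the constants of the linear problems are locally bounded in $\zeta$ for the $W^{2,p}$-topology. They are uniform on $\A_N$ by compactness.
\end{proof}

\subsection{The macroscopic model}
\begin{proof}[Proof of Theorem~\ref{thm:macro}]
Choose $N$ with $\zeta^\ini\in\A_N$. Consider the set of $\bar u$ with $\bar u(0)=u^\ini$ and $\|\bar u\|_{X_\tau}+\|\nabla\bar u\|_{X_\tau}\le L$, which is complete for the metric of $X_\tau$. The function $\zeta=\zeta^\ini+\int_0^tg(\bar u)$ stays within $C_L\tau^{1-1/p}$ of $\zeta^\ini$ in $W^{3,p}$. It therefore takes values in $\A_{2N}$ if $\tau$ is small.

Insert $\bar u$, $\zeta$ and $b=\V[\zeta]$ into the right-hand side of \eqref{nondiv}, and solve for $u$. By \eqref{Vlip}, this right-hand side is bounded by $C_L$ in $L^\infty(0,\tau;W^{1,p})$. Hence
\[
\|u\|_{X_\tau}+\|\nabla u\|_{X_\tau}\le C_N\big(\|u^\ini\|_{W^{3-2/p,p}}+C_L\tau^{1/p}\big).
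\]
Again by \eqref{Vlip}, differences satisfy $\|\delta u\|_{X_\tau}\le C_L\tau^{1/p}\|\delta\bar u\|_{X_\tau}$. For large $L$ and small $\tau$ we have a contraction, which gives local existence and uniqueness.

Suppose that $T_*<\infty$ and that the quantity in the theorem stays bounded. As $\zeta_0$ does not increase, it stays in some $\A_N$, so $v_0$ is bounded in $W^{1,p}$. Lemma~\ref{lem:transport} bounds $u_0$ in $X_{T_*}$, and differentiating \eqref{nondiv} bounds $\nabla u_0$ in $X_{T_*}$. The solution could then be continued, which is a contradiction. The statements on the front follow from Proposition~\ref{prop:flow} and $\partial_t\zeta_0=g(u_0)$.
\end{proof}

\section{A priori estimates for the microscopic solution}\label{sec:apriori}

We glue correctors with different radii by a partition of unity, in the spirit of \cite{MB}. Fix $\bar R<r_1<r_2<\frac12$. Choose an even function $0\le\psi\in C_c^\infty((r_2-1,1-r_2)^3)$ whose integer translates sum to $1$, and set $\psi_k(x)=\psi((x-x_k)/\e)$. Then $\int\psi_k=\e^3$ and $\psi_k=\delta_{kl}$ on $B_{\e r_2}(x_l)$. We write $k\sim l$ if $\supp\psi_k$ meets $Y_l$, and we set $\hat Y_l=x_l+5\e Y$.

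Lemma~\ref{lem:cell} provides periodic potentials with $\curl A_i=W_i-e_i$ and $\curl\sigma_i=j_i-De_i$. For a cell function $F$ and $a\in\R^3$, we abbreviate $F^ka=\sum_ia_iF_i(R_k;x/\e)$. Let $F$ be one of $W,\nabla_yW,\varpi,A,\chi,\sigma$. On $Y_l\setminus B_{\e r_2}(x_l)$, Lemma~\ref{lem:cell} gives
\begin{equation}\label{glue}
|F^ka-F^la'|+\e|\nabla(F^ka-F^la')|\lesssim|R_k-R_l|\,|a|+|a-a'| .
\end{equation}
If $F(0;\cdot)=0$, the last term may be multiplied by $R_l$. We apply \eqref{glue} to sums of the form $\sum_k\nabla\psi_k\,F^ka_k$ on $Y_l$. These vanish in $B_{\e r_2}(x_l)$, and $F^la_l$ can be subtracted from each term because $\sum_k\nabla\psi_k=0$.

\subsection{Estimates for the flow}
In this subsection, time is fixed, $\e$ is small, and $\zeta$ has distance at most $\delta_N/2$ from $\A_N$ in $W^{2,p}$. Constants depend on $\zeta$ only through $N$. We set
\[
\ell=\e^{2/3},\qquad\lambda=|\log\e|,\qquad M_\ell=\{\zeta>-\ell\},\qquad
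[w]^2=\|\nabla w\|_2^2+\e^{-2}\int_{\{\zeta\ge\ell\}}\zeta|w|^2 .
\]
The first lemma carries smallness from the rock into the cavity.

\begin{lemma}\label{lem:layer}
Every $w\in H^1(\T)^3$ satisfies
\begin{equation}\label{layer}
\int_{M_\ell}(\zeta_++\ell)|w|^2\lesssim\e^2[w]^2,\qquad\|w\|_{L^1(M_\ell)}\lesssim\e\lambda^{1/2}[w],\qquad\|w\|_{H^1}\lesssim[w].
\end{equation}
If $w$ is solenoidal and solves the homogeneous Stokes system in $Z'=\{\zeta<-\ell/2\}$, then
\begin{equation}\label{cavity}
\|w\|_p\lesssim\ell^{\frac1p-\frac16}[w]=\e^{\frac{6-p}{9p}}[w].
\end{equation}
\end{lemma}
\begin{proof}
Let $n$ be the transversal field from Step C above. For small $\delta_N$, we have $n\cdot\nabla\zeta\ge\frac14$ near the front, so the flow of $n$ maps $\{|\zeta|<\ell\}$ into $\{\zeta\ge\ell\}$ in time $8\ell$. Integration along the flow lines gives
\[
\int_{\{|\zeta|<\ell\}}|w|^2\lesssim\int_{\{\zeta\ge\ell\}}|w|^2+\ell^2\|\nabla w\|_2^2 .
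\]
Multiplying by $\ell$ and using $\ell^3=\e^2$ proves the first estimate. The second follows from $\int_{M_\ell}(\zeta_++\ell)^{-1}\lesssim\lambda$. The third follows from Poincar\'e's inequality, as $|M_\ell|\gtrsim1$.

In particular, $\|w\|_{L^2(M_\ell)}\lesssim\ell[w]$ and $\|w\|_6\lesssim[w]$. Interpolation gives $\|w\|_{L^p(M_\ell)}\lesssim\ell^{3(1/p-1/6)}[w]$. Let $\xi$ equal $1$ outside $Z'$ and $0$ outside $M_\ell$, with $|\nabla\xi|\lesssim1/\ell$. Then $\|\xi w\|_{H^1}\lesssim[w]$, and the support of $\xi w$ in $Z'$ has measure $O(\ell)$. By \eqref{Stokesr} for the geometry $\zeta+\ell/2$ and H\"older's inequality,
\[
\|w\|_{L^p(Z')}\lesssim\|\xi w\|_{W^{1,p_*}(Z')}\lesssim\ell^{\frac1{p_*}-\frac12}[w]=\ell^{\frac1p-\frac16}[w].\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:static}
Let the radii be $R_k=(\zeta(x_k)+\eta_k)_+\le\bar R$ with $|\eta_k|\le\e\lambda$. Let $(v_\e,P_\e)$ solve \eqref{microS}--\eqref{microNS}, and set $V=\V[\zeta]$ and $P=\mathcal P[\zeta]$. Then $\|v_\e\|_p\lesssim1$ and
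\[
\|v_\e-W_\e V\|_p+\|\Pi_\e v_\e-V\|_p\lesssim\e^\gamma,\qquad\|P_\e-P\|_{L^2(\Oe)/\R}\lesssim\e\lambda^{3/2}.
\]
\end{proposition}
\begin{proof}
Set $V_k=V(x_k)$, and let $\omega=(\fint_{\hat Y_l}|\nabla V|^p)^{1/p}$ on $Y_l$. Then $\|\omega\|_p\lesssim1$ and $\e\omega\lesssim1$. On $Y_l$ and for $k\sim l$, Morrey's inequality and the hypothesis give
\begin{equation}\label{osc}
|V-V_k|\lesssim\e\omega,\qquad|R_k-\zeta_+|\lesssim\e\lambda .
\end{equation}
If $R_k>0$, then $\hat Y_k\subset\{\zeta>-C\e\lambda\}$. This set meets neither $Z'$ nor the wells.

\smallskip\noindent\textit{Step A: an admissible approximation.}
For $R_k>0$, there is a solenoidal field $z_k\in W_0^{1,p}(B_{\e r_2}(x_k))$ which equals $V-V_k$ on $B_{\e r_1}(x_k)$ and satisfies $\|\nabla z_k\|_p\lesssim\|\nabla V\|_{L^p(Y_k)}$. It is obtained from a cut-off and the Bogovski\u{\i} operator of the annulus. Set $z_k=0$ if $R_k=0$, and define
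\[
v^a=V-\sum_kz_k+\e\curl\sum_k\psi_kA^kV_k,\qquad P^a=P+\e\sum_k\psi_k\varpi^kV_k .
\]
Then $\dv v^a=q$. Since $A(0;\cdot)=0$, we have $v^a=V$ in $Z'$. Expanding the curl gives
\[
v^a=\sum_k\psi_kW^kV_k+\beta,\qquad\beta=V-\sum_k\psi_kV_k-\sum_kz_k+\e\sum_k\nabla\psi_k\times A^kV_k .
\]
Both parts vanish on the grains. From \eqref{glue} and \eqref{osc}, we obtain
\begin{equation}\label{va}
|v^a-W^lV_l|\lesssim\e(\lambda+\omega)\ \text{ on }Y_l,\qquad\Big\|\nabla v^a-\sum_k\psi_k\nabla(W^kV_k)\Big\|_2\lesssim\lambda .
\end{equation}

\noindent\textit{Step B: the residual.}
Let $\varphi\in H^1(\T)^3$ vanish on the grains. On $\{\zeta\ge\ell\}\cap Y_k$ we have $\zeta\le2R_k$, so Lemma~\ref{lem:aux}(iii) gives
\begin{equation}\label{coerc}
[\varphi]\lesssim\|\nabla\varphi\|_2 .
\end{equation}
Test the rescaled cell problem \eqref{cellW} with $\psi_k\varphi$. With $\mathsf T_i=\nabla_yW_i-\varpi_iI$, this yields
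\[
\e^2\int\psi_k\nabla(W^kV_k):\nabla\varphi-\e\int\psi_k\varpi^kV_k\dv\varphi
=\int\big(m(R_k)\psi_kV_k-\e(\mathsf T^kV_k)\nabla\psi_k\big)\cdot\varphi .
\]
We sum over $k$ and add the identity $-\int P\dv\varphi=-\int m(\zeta)V\cdot\varphi$. Since $m(0)=0$ and $\mathsf T(0;\cdot)=0$, \eqref{glue} and \eqref{osc} imply
\[
\Big|\sum_km(R_k)\psi_kV_k-m(\zeta)V\Big|+\e\Big|\sum_k(\mathsf T^kV_k)\nabla\psi_k\Big|\lesssim\e(\lambda+\zeta_+\omega)1_{M_\ell}.
\]
Using \eqref{va}, \eqref{layer} and \eqref{coerc}, we arrive at
\begin{equation}\label{res}
\begin{aligned}
\Big|\e^2\int\nabla v^a:\nabla\varphi-\int P^a\dv\varphi\Big|
&\lesssim\e^2\lambda\|\nabla\varphi\|_2+\e\lambda\|\varphi\|_{L^1(M_\ell)}+\e\|\zeta_+\varphi\|_2\\
&\lesssim\e^2\lambda^{3/2}\|\nabla\varphi\|_2 .
\end{aligned}
\end{equation}
The force term $\e^2\int f\cdot\varphi$ obeys the same bound.

\smallskip\noindent\textit{Step C: conclusion.}
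The field $w=v_\e-v^a$ is solenoidal and vanishes on the grains. Taking $\varphi=w$ in \eqref{microS} and \eqref{res} gives $[w]\lesssim\|\nabla w\|_2\lesssim\lambda^{3/2}$. In $Z'$, the fields $v_\e$ and $v^a=V$ solve the same Stokes system. Hence \eqref{cavity} gives $\|w\|_p\lesssim\e^\gamma$. The velocity estimates now follow from \eqref{va}, \eqref{osc}, the boundedness of $W$ and $\int_YW_i=e_i$.

For general $\varphi$, we obtain $|\int(P_\e-P^a)\dv\varphi|\lesssim\e^2\lambda^{3/2}\|\nabla\varphi\|_2$. The pressure estimate follows from Lemma~\ref{lem:aux}(iv) and $\|P^a-P\|_{L^2(\Oe)}\lesssim\e$.
\end{proof}

\subsection{Estimates for the concentration and the radii}
Define the \emph{intermediate solution} $(u^\sharp,\zeta^\sharp)$ on $[0,T_\e)$ as the solution of \eqref{transport} with the drift $b=\Pi_\e v_\e$. Set
\[
\eta_k(t)=\int_0^{\min(t,\tau_k)}\big(R_k'(s)-g(u^\sharp(s,x_k))\big)\,ds .
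\]
Then
\begin{equation}\label{Reta}
R_k(t)=\big(\zeta^\sharp(t,x_k)+\eta_k(t)\big)_+ .
\end{equation}
This is clear for $t<\tau_k$. It remains true afterwards, because $\zeta^\sharp$ does not increase. The next estimate needs no assumption on the front.

\begin{proposition}\label{prop:conc}
Let $\tau\le T$ and $\tau<T_\e$, and suppose that $\|v_\e(t)\|_p\le L$ for $t\le\tau$. Then, with $C$ depending only on $L$, $T$ and the data,
\[
\|u_\e-u^\sharp\|_{L^\infty(\Oe(t))}+\max_k|\eta_k(t)|\le C\e\qquad\text{for }t\le\tau .
\]
\end{proposition}
\begin{proof}
We write $(u,\zeta)$ for $(u^\sharp,\zeta^\sharp)$. By Lemma~\ref{lem:transport}, $u$ is bounded in $X_\tau$, so $\nabla u$ and $\nabla\zeta$ are bounded. On $Y_l$, set
\[
\omega=1+\Big(\fint_{\hat Y_l}|D^2u|^p+|\partial_tu|^p\Big)^{1/p}.
\]
Then $\bar\omega(t)=\|\omega(t)\|_p$ is bounded in $L^p(0,\tau)$. With $u_k=\fint_{Y_k}u$ and $G_k=\e^{-3}\int\psi_k\nabla u$, define
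\[
U=\sum_k\psi_k\big(u_k+G_k\cdot(x-x_k)+\e\chi^kG_k\big),\qquad r=u_\e-U,
\]
and let
\[
E(t)=\e+\max_k|\eta_k(t)|+\|r(t)\|_{L^\infty(\Oe(t))}.
\]
On $Y_l$ and for $k\sim l$, we have
\begin{equation}\label{Gk}
\begin{gathered}
|\nabla u-G_k|\lesssim\e\omega,\qquad|u-u_k-G_k\cdot(x-x_k)|\lesssim\e^2\omega,\\
|u_k'|+\e|G_k'|\lesssim\omega,\qquad|R_k-\zeta_+|\lesssim E .
\end{gathered}
\end{equation}
These bounds follow from Morrey's inequality, an integration by parts in $G_k$, and \eqref{Reta}. Moreover, $|G_k|\lesssim1$ and $|U-u|\lesssim\e$. Consequently,
\begin{equation}\label{etaprime}
|u_\e-u|\lesssim E,\qquad|\eta_k'|\lesssim E,\qquad\|r(0)\|_\infty\lesssim\e .
\end{equation}

\noindent\textit{Step A: the residual.}
We claim that, for $\varphi\in H^1(\Oe)$,
\begin{equation}\label{resu}
\Big|\langle\partial_tr,\varphi\rangle+\int_{\Oe}(v_\e\cdot\nabla r+q_1r)\varphi+\nabla r\cdot\nabla\varphi\Big|\lesssim\bar\omega E\,\|\varphi\|_{W^{1,p'}(\Oe)} .
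\end{equation}
Extend $\varphi$ to $\T$ by Lemma~\ref{lem:aux}(i), and let $\varphi_k$ be its mean over $Y_k$. We write $\approx$ for equality up to the right-hand side of \eqref{resu}. We compare \eqref{weak} with \eqref{transport} term by term.

\textit{Time derivative.} The functions $\partial_R\chi$ and $R_k'$ are bounded. By \eqref{Gk} and Poincar\'e's inequality on $\hat Y_k$,
\[
\int_{\Oe}\partial_tU\varphi\approx\sum_k\varphi_k\int_{\Oe}\psi_k\big(u_k'+G_k'\cdot(x-x_k)+\e\chi^kG_k'\big).
\]
The function $1_{\Oe}\psi_k$ is even about $x_k$, and $\chi$ is odd. The terms with $G_k'$ therefore vanish exactly. Since $\int_{\Oe}\psi_k=\e^3\theta(R_k)$, the right-hand side equals
\[
\sum_k\int_{Y_k}\theta(R_k)\,\partial_tu\,\varphi_k\approx\int_\T\theta(\zeta)\,\partial_tu\,\varphi .
\]

\textit{Diffusion.} By \eqref{glue} and \eqref{Gk}, we have $1_{\Oe}\nabla U=\sum_k\psi_kj^kG_k+O(E\omega)$. Further,
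\[
\sum_k\psi_kj^kG_k=\sum_k\psi_kD(R_k)G_k+\e\curl\sum_k\psi_k\sigma^kG_k-\e\sum_k\nabla\psi_k\times\sigma^kG_k .
\]
The first sum is $D(\zeta)\nabla u+O(E\omega)$, the curl is orthogonal to $\nabla\varphi$, and the last term is $O(E\omega)$ by \eqref{glue}. Hence $\int_{\Oe}\nabla U\cdot\nabla\varphi\approx\int_\T D(\zeta)\nabla u\cdot\nabla\varphi$.

\textit{Advection.} As $v_\e$ vanishes on the grains,
\[
\int_{\Oe}v_\e\cdot\nabla(U-u)\,\varphi=-\int_{\Oe}(U-u)(v_\e\cdot\nabla\varphi+q\varphi)\approx0 .
\]
By Poincar\'e's inequality on the cells and the embedding $W^{1,p'}\subset L^{p/(p-2)}$,
\[
\Big|\int_\T(v_\e-\Pi_\e v_\e)\cdot\nabla u\,\varphi\Big|\lesssim\e\|v_\e\|_p\|\nabla(\varphi\nabla u)\|_{p'}\lesssim\e\bar\omega\|\varphi\|_{W^{1,p'}} .
\]

\textit{Sources.} There are no grains near the wells, so $\int_{\Oe}q_1U\varphi\approx\int_\T q_1u\varphi$. On $\Gamma_k$, \eqref{etaprime} gives $\rho g(u_\e)-R_k'u_\e=g(u_k)(\rho-u_k)+O(E)$. By Lemma~\ref{lem:aux}(ii), the right-hand side of \eqref{weak} is $\approx-\int_\T S(\zeta)g(u)(\rho-u)\varphi$.

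Adding these relations and using \eqref{transport} proves \eqref{resu}.

\smallskip\noindent\textit{Step B: truncation.}
For $c\ge\|r(0)\|_\infty$, take $\varphi=(r-c)_+$ in \eqref{resu}. The advective term equals $-\frac12\int q\varphi^2$, and $q_1r\varphi\ge0$. By Reynolds' formula, $\langle\partial_tr,\varphi\rangle$ differs from $\frac12\frac d{dt}\int_{\Oe}\varphi^2$ by at most $C\e\sum_k\int_{\Gamma_k}\varphi^2$. Lemma~\ref{lem:aux}(ii) bounds this by $C\int_{\Oe}(\varphi^2+\e|\varphi||\nabla\varphi|)$. With all norms taken over $\Oe(t)$, H\"older's and Young's inequalities give
\[
\frac d{dt}\|\varphi\|_2^2+\|\nabla\varphi\|_2^2\lesssim\|\varphi\|_2^2+(\bar\omega E)^2\,|\{r(t)>c\}|^{1-2/p} .
\]
This holds between the extinction times, and $\|\varphi\|_2$ is continuous across them.

Fix $t\le\tau$. Let $B=\|\bar\omega E\|_{L^p(0,t)}$, and let $\mu(c)$ be the space-time measure of $\{r>c\}$ up to time $t$. We apply Gronwall's inequality and then, to the extension of $\varphi$, the embedding $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q_t)$. This yields
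\[
(c'-c)^2\mu(c')^{3/5}\lesssim B^2\mu(c)^{1-2/p}\qquad\text{for }c'>c .
\]
Since $p>5$, we have $\frac53(1-\frac2p)>1$. Stampacchia's iteration lemma \cite[Lemme 4.1]{Stamp} therefore gives $r\le\|r(0)\|_\infty+CB$ up to time $t$. The same argument applies to $-r$. Together with \eqref{etaprime}, we obtain
\[
E(t)^p\lesssim\e^p+\int_0^t\bar\omega^pE^p\,ds ,
\]
and Gronwall's inequality shows that $E\lesssim\e$.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:limit}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $N$ with $\zeta_0(t)\in\A_N$ for $t\le T$, and let $b=\Pi_\e v_\e$. By \eqref{stab}, there is $\delta\in(0,1)$ such that $\|b-v_0\|_{L^p(Q_t)}\le\delta$ implies
\begin{equation}\label{close}
\|u^\sharp-u_0\|_{X_t}+\|(\zeta^\sharp-\zeta_0)(t)\|_{W^{2,p}}\le C\|b-v_0\|_{L^p(Q_t)}\le\delta_N/2 .
\end{equation}
Let $\tau$ be the supremum of all $t<\min(T,T_\e)$ for which
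\begin{equation}\label{boot}
\|b-v_0\|_{L^p(Q_t)}\le\delta,\qquad\max_k\sup_{[0,t]}|\eta_k|\le\e\lambda .
\end{equation}
Both quantities are continuous in $t$ and vanish at $t=0$, so $\tau>0$.

For $t<\tau$, by \eqref{Reta} and \eqref{close}, Proposition~\ref{prop:static} applies with $\zeta=\zeta^\sharp(t)$. It gives $\|v_\e(t)\|_p\lesssim1$, so Proposition~\ref{prop:conc} yields
\begin{equation}\label{imp1}
\|u_\e-u^\sharp\|_{L^\infty(\Oe(t))}+\max_k|\eta_k(t)|\lesssim\e .
\end{equation}
Together with \eqref{Vlip} and \eqref{close}, it also gives
\[
\|(b-v_0)(t)\|_p\le\|b-\V[\zeta^\sharp]\|_p+\|\V[\zeta^\sharp]-\V[\zeta_0]\|_p\lesssim\e^\gamma+\|b-v_0\|_{L^p(Q_t)} .
\]
By Gronwall's inequality and \eqref{close},
\begin{equation}\label{imp2}
\|(b-v_0)(t)\|_p+\|u^\sharp-u_0\|_{X_t}+\|(\zeta^\sharp-\zeta_0)(t)\|_{W^{2,p}}\lesssim\e^\gamma .
\end{equation}
For small $\e$, the largest radius is therefore at least $1/(2N)$ on $[0,\tau)$, so $\tau<T_\e$. Moreover, \eqref{imp1} and \eqref{imp2} improve both inequalities in \eqref{boot} by a factor $2$. Hence $\tau=T$, and \eqref{boot} holds at $t=T$ as well.

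The estimates of the theorem follow from \eqref{imp1}, \eqref{imp2}, \eqref{Vlip} and Proposition~\ref{prop:static}. The statement on empty cells follows from \eqref{Reta}. Near a compact subset of the cavity, $v_\e-v_0$ thus solves the homogeneous Stokes system for small $\e$. Interior estimates give the convergence of all derivatives. \qed

\subsection{Proof of Corollary~\ref{cor:DBS}}
As long as $\max\zeta>0$, problem \eqref{DBS} has a unique solution $b\in H^1\subset L^p$, and this solution is a locally Lipschitz function of $\zeta\in C(\T)$. By \eqref{stab} and Picard iteration, the coupled system has a unique solution as long as $\max\zeta>0$.

If $\zeta$ is within $\delta_N/2$ of $\A_N$, set $V=\V[\zeta]$ and $w=b-V$. Since $m(\zeta)V$ is a gradient,
\[
\e^2\|\nabla w\|_2^2+\int m(\zeta)|w|^2=\e^2\int f\cdot w-\e^2\int\nabla V:\nabla w .
\]
As $m(\zeta)\gtrsim\zeta_+$, \eqref{layer} gives $[w]\lesssim1$, and \eqref{cavity} gives $\|b-\V[\zeta]\|_p\lesssim\e^\gamma$. The argument leading to \eqref{imp2}, with only the first condition of \eqref{boot}, completes the proof. \qed

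\subsection{Proof of Theorem~\ref{thm:global}}
Taking $\varphi=1$ in \eqref{weak} and using \eqref{microR} gives the mass balance
\[
\frac d{dt}\Big(\int_{\Oe}u_\e+\rho\,|\T\setminus\Oe|\Big)=-\int q_2u_\e .
\]
By \eqref{enough} and $0\le u_\e\le1$, the solid volume is at least some $c>0$ up to time $T$, for small $\e$. Hence $T_\e>T$, and fields vanishing on the grains satisfy a uniform Poincar\'e inequality. Testing \eqref{microS} with $v_\e-v^*$ gives
\begin{equation}\label{en}
\|\nabla v_\e\|_2^2=\int\nabla v_\e:\nabla v^*+\int f\cdot(v_\e-v^*).
\end{equation}
Thus $v_\e$ is bounded in $L^\infty(0,T;H^1)$, and Proposition~\ref{prop:conc} yields \eqref{imp1} on $[0,T]$.

By Lemma~\ref{lem:transport}, along a subsequence, $(u^\sharp,\zeta^\sharp)\to(u_0,\zeta_0)$ in $C([0,T];C^1)$ and $u^\sharp\rightharpoonup u_0$ in $X_T$. We may also assume that $v_\e$ and $\Pi_\e v_\e$ converge weakly in $L^p(Q_T)$ to the same field $v_0$. The limit solves \eqref{transport} with $b=v_0$. The uniform convergences follow from \eqref{imp1} and \eqref{Reta}.

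It remains to identify $v_0$. Since $u_0<1$, the function $\zeta_0$ decreases strictly in time. Let $H^+(t)$ be the space of solenoidal $H^1$-fields which vanish on $\{\zeta_0(t)>0\}$. For $s>t$, the compact set $\{\zeta_0(t)\le0\}$ lies in $\{\zeta_0(s)<0\}$. Therefore
\[
H(t)\subset H^+(t)\subset H(s).
\]
The orthogonal complements of $H(t)$ in $H^+(t)$ are thus mutually orthogonal subspaces of the separable space $H^1(\T)^3$. Hence $H(t)=H^+(t)$ for all but countably many $t$.

Fix such a $t$, and let $v$ be a weak $H^1$-limit point of $v_\e(t)$. By \eqref{Reta} and Lemma~\ref{lem:aux}(iii), $v$ vanishes on $\{\zeta_0(t)>0\}$, so $v-v^*\in H^+(t)=H(t)$. Again by \eqref{Reta}, a compact subset of $\{\zeta_0(t)<0\}$ meets no grain for small $\e$. Hence $v$ satisfies \eqref{noslip}. This determines $v$, because $\{\zeta_0(t)>0\}$ has measure at least $c$. Thus $v_\e(t)\rightharpoonup v$, and the convergence is strong by \eqref{en}. By dominated convergence, these limits represent $v_0$. \qed

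\appendix
\section{Auxiliary results}
The following inequalities are classical for grains of equal size, see \cite{CSJP,Tartar,Allaire}. We need them uniformly in the radii.

\begin{lemma}\label{lem:aux}
For arbitrary radii $R_k\in[0,\bar R]$, the following hold with constants independent of $\e$ and of the radii.
\begin{enumerate}[label=(\roman*)]
\item There is an extension operator from $\Oe$ to $\T$ which is bounded on $L^s$ and on $W^{1,s}$ for $1\le s<\infty$.
\item We have $\e\int_{\Gamma_k}|\varphi|\lesssim\int_{Y_k\cap\Oe}(|\varphi|+\e|\nabla\varphi|)$ and $\big|\e\int_{\Gamma_k}\varphi-S(R_k)\int_{Y_k}\varphi\big|\lesssim\e\int_{Y_k}|\nabla\varphi|$.
\item If $\varphi$ vanishes on grain $k$, then $R_k\int_{Y_k}|\varphi|^2\lesssim\e^2\int_{Y_k}|\nabla\varphi|^2$.
\item For $h\in L^2(\Oe)$ with mean zero, there is $\varphi\in H_0^1(\Oe)^3$ with $\dv\varphi=h$ and $\e\|\nabla\varphi\|_2\lesssim\|h\|_2$.
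\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_k'\subset Y_k$ be grain $k$ enlarged by the factor $r_1/\bar R$. The annuli between the grains and the spheres $\partial B_k'$ all have the same shape.

(i) Rescale a fixed extension operator from the annulus to the ball which preserves constants.

(ii) The first inequality follows by integrating along the rays from $x_k$. Apply it to $\varphi-\fint_{Y_k}\varphi$ to obtain the second.

(iii) Rescale to $Y$. The mean $\bar\varphi$ satisfies $|\bar\varphi|\,|B_R|^{1/6}\le\|\varphi-\bar\varphi\|_6\lesssim\|\nabla\varphi\|_2$. Now use Poincar\'e's inequality.

(iv) Extend $h$ by zero and solve $\dv\varphi_0=h$ on $\T$ with $\|\varphi_0\|_{H^1}\lesssim\|h\|_2$. In each $B_k'$, subtract a solenoidal field in $H_0^1(B_k')$ which equals $\varphi_0$ on the grain. By scaling, the $L^2$-norm of its gradient can be bounded by a multiple of $\|\nabla\varphi_0\|_{L^2(B_k')}+\|\varphi_0\|_{L^6(B_k')}$. By Sobolev's inequality, this is at most $C(\|\nabla\varphi_0\|_{L^2(Y_k)}+\e^{-1}\|\varphi_0\|_{L^2(Y_k)})$.
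\end{proof}

\section{Cell problems with vanishing radius}
The small-radius behaviour of $m$ goes back to Hasimoto \cite{Hasimoto}, see also \cite{Allaire}. We use rescaled layer potentials, following the approach of \cite{DLM}.

\begin{lemma}\label{lem:cell}
The functions $m$ and $D$ are scalar and smooth on $[0,\frac12)$. We have $D>0$, $D=1+O(R^3)$, $m=6\pi R+O(R^2)$ and $m>0$ for $R>0$. The cell solutions can be normalised so that the following hold for $R\le\bar R$.
\begin{enumerate}[label=(\roman*)]
\item $W,\chi,\nabla\chi,\partial_R\chi$ are uniformly bounded on $Y^R$, $\varpi$ is bounded in $L^2(Y^R)$, and $\chi$ is odd.
\item There are periodic fields $A_i,\sigma_i\in W^{1,p}(Y)^3$ with $\curl A_i=W_i-e_i$ and $\curl\sigma_i=j_i-De_i$.
\item $W,\varpi,A,\chi,\sigma$ are Lipschitz functions of $R\in[0,\bar R]$ with values in $C^2(\bar Y\setminus B_{r_2})$. At $R=0$, we have $W_i=e_i$ and the other four vanish.
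\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the periodic Stokeslet with mean zero. On $(-1,1)^3$, we have $G=G_0+G_1$, where $G_0$ is the free-space Stokeslet and $G_1$ is smooth. We seek
\[
W_i(y)=e_i-R\int_{\mathbb S^2}G(y-R\xi)\phi_i(\xi)\,d\xi
\]
and let $\varpi_i$ be the associated pressure. Then $W_i$ has mean $e_i$. Off the sphere, it solves the Stokes system with the constant force $R\int\phi_i$. It vanishes on $\partial B_R$, and hence in $B_R$, if and only if
\[
\mathcal L_R\phi_i(\xi'):=\int_{\mathbb S^2}\big[G_0(\xi'-\xi)+RG_1(R(\xi'-\xi))\big]\phi_i(\xi)\,d\xi=e_i\qquad\text{for }\xi'\in\mathbb S^2 .
\]
For each $n$, the classical operator $\mathcal L_0$ is an isomorphism from $C^{n,\alpha}(\mathbb S^2)^3/\R\nu$ onto the $C^{n+1,\alpha}$-fields with zero flux. The operator $\mathcal L_R$ acts between the same spaces, and it is a compact perturbation which depends smoothly on $R\in(-\frac12,\frac12)$.

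It is injective for $R>0$. Indeed, if $\mathcal L_R\phi=0$, the potential of $\phi$ has zero Dirichlet energy and vanishes. Its periodic pressure then has a constant gradient outside the balls, so $\int\phi=0$. The pressure is thus constant on either side of the sphere, and $\phi\in\R\nu$.

Hence $\phi_i$, chosen orthogonal to $\nu$, is smooth in $(R,\xi)\in[0,\frac12)\times\mathbb S^2$. The matrix $R\int\phi_i\cdot e_j=\int_Y\nabla W_i:\nabla W_j$ is positive for $R>0$, and it is scalar by cubic symmetry. This matrix is $m(R)I$, and Stokes' drag formula gives $m'(0)=6\pi$.

Similarly, let $\mathcal G=\mathcal G_0+\mathcal G_1$ be the periodic Green function of $-\Delta$. We seek $\chi_i=R^2\int_{\mathbb S^2}\mathcal G(y-R\xi)\phi_i^\chi(\xi)\,d\xi$ with a density of mean zero. With the Neumann--Poincar\'e operator $\mathcal K^*$ of the sphere, the boundary condition reads
\[
\big(-\tfrac12+\mathcal K^*\big)\phi_i^\chi(\xi')+R^2\int_{\mathbb S^2}\xi'\cdot\nabla\mathcal G_1(R(\xi'-\xi))\,\phi_i^\chi(\xi)\,d\xi=-\xi_i' .
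\]
On functions of mean zero, this operator is Fredholm of index zero. It is injective by uniqueness for the exterior Neumann and interior Dirichlet problems. Thus $\phi^\chi_i$ is smooth in $(R,\xi)$, and it is odd by uniqueness. Since $\chi_i(R\xi)/R$ is smooth, the formulae
\[
D=\theta-R^2\int_{\mathbb S^2}\chi_i(R\xi)\,\xi_i\,d\xi=\int_{Y^R}|e_i+\nabla\chi_i|^2
\]
and cubic symmetry prove the claims on $D$.

In both potentials, the part with the free-space kernel is a single-layer potential on the unit sphere, evaluated at $y/R$. For $\chi$, it carries a factor $R$ and its density has mean zero. The decay of such potentials gives, on $Y^R$,
\[
|W_i-e_i|\lesssim\frac R{|y|},\qquad|\partial_RW|\lesssim\frac1{|y|},\qquad|\varpi|\lesssim\frac R{|y|^2},\qquad
|\partial_R^a\nabla^n\chi|\lesssim\frac{R^{3-a}}{|y|^{2+n}}\quad(a,n\le1).
\]
This proves (i). It also shows that $W$ and $j$ are Lipschitz in $R$ with values in $L^1(Y)$. On $\bar Y\setminus B_{r_1}$, the potentials are smooth in $(R,y)$.

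Finally, set $A_i=\curl(-\Delta)^{-1}(W_i-e_i)$ and $\sigma_i=\curl(-\Delta)^{-1}(j_i-De_i)$. The fields in brackets are bounded, solenoidal and of mean zero, which gives (ii). The kernel of $\curl(-\Delta)^{-1}$ is integrable and smooth away from the origin. The two Lipschitz properties just noted therefore give (iii).
\end{proof}

\end{document}
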